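\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{axiom}{Axiom}
\newtheorem{definition}{Definition}
\newtheorem*{idis}{Invariance with respect to delaying improving sequences (IDIS)}
\newtheorem*{partone}{Only-if part}
\newtheorem*{parttwo}{If part}

\begin{document}

\title{Variational discounting without fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A decision maker who is unsure how to discount the future may attach a cost to each discount factor and judge a utility stream by its worst cost-adjusted present value. Dong-Xuan and Bich characterize this criterion by the requirement that a profitable project stay profitable when postponed. Their proof applies the Schauder--Tychonoff theorem in a space of finitely additive measures. We give a short proof of the full characterization that uses no fixed-point theorem, no separation theorem and no measures. The relevant discount factor is obtained directly, as a marginal willingness to pay for a perpetuity. The observation behind the proof also extends their general representation from one linear transformation to an arbitrary family.
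\end{abstract}

\section{Introduction}

The value of a long-term project depends heavily on the discount factor, and experts disagree about what this factor should be. \citet{DB2024} address the disagreement with the \textit{variational discounting} criterion
\begin{equation}\label{eq:var}
I(x)=\min_{\delta\in[0,1)}\bigg\{(1-\delta)\sum_{t=0}^{\infty}\delta^t x_t+c(\delta)\bigg\},
\end{equation}
in which $c(\delta)$ measures how implausible the factor $\delta$ is. Their main theorem says that, given standard axioms, this criterion is equivalent to one invariance principle, called IDIS: if a project $d$ improves on the status quo, so does the postponed project $(0,d)$.

The theorem is elementary to state, but its proof is not. That proof takes the superdifferential of $I$ in the dual of $l_\infty$, shows that its elements are countably additive, and applies the Schauder--Tychonoff theorem to a normalized shift on this weak$^\star$ compact set. Lower semicontinuity of $c$ then requires a study of the weak$^\star$ closure of the geometric distributions, together with two results from other papers.

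In this paper, we prove the same theorem from the axioms, using only elementary analysis and no outside result. The starting point is that IDIS has a second half. Once a project has been adopted, cancelling it for a fair compensation is itself a weak improvement, so IDIS allows the \textit{cancellation} to be postponed. It follows that whenever $d$ is an improvement, so are both $(0,d)$ and $d-(0,d)$.

With both halves available, the discount factor can be written down. At a given status quo, let $\delta$ be the highest fee, paid in every period from today on, that the decision maker accepts at the margin for one unit in every period from tomorrow on. An improvement with negative present value at $\delta$ would let her accept a higher fee. Hence there is no such improvement, and (\ref{eq:var}) follows.

The same observation has a further use. Dong-Xuan and Bich also replace the delay by a general positive operator. For families of operators they treat the maxmin case and note that they have no variational counterpart. We supply one, for arbitrary linear maps. This extension uses the Krein--Milman theorem, and the proof of the main theorem does not depend on it.

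Section \ref{sec:setting} fixes the notation. Section \ref{sec:main} states the axioms and the main theorem, and Section \ref{sec:gen} gives the extension. Complete proofs are in the Appendix.

\subsection{Related literature}

Variational preferences are due to \citet{MMR2006}, and \citet{CE2018} axiomatize the maxmin rule over discount factors. The criterion (\ref{eq:var}), the axiom IDIS and Theorem \ref{thm:main} belong to \citet{DB2024}, whose proof is the only earlier one we know. We keep two easy parts of it: the usual definition of $c$ as a conjugate of $I$, and the identity showing that (\ref{eq:var}) implies IDIS.

Stability under both $d\mapsto(0,d)$ and $d\mapsto d-(0,d)$ is the structure underlying the moment problem of \citet{H1921}. In the theory of discounting, it appears in the work of \citet{CE2020} on the comparisons upon which a group of exponential discounters agree. Our point is that IDIS alone produces this structure at every status quo.

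Two devices come from the theory of ordered rings. Step 3 of Lemma \ref{lem:support} is a one-variable case of the order-unit estimate used for archimedean representation theorems; see \citet[Section 3]{BSS2012}. The splitting of an extreme functional in the proof of Theorem \ref{thm:family} goes back at least to \citet{K1964} and \citet{BLP1966}; see \citet[Section 4]{BSS2012}. We carry out both arguments in full.

\section{Setting and representation}\label{sec:setting}

\subsection{Setting}

Dates are indexed by $\mathbb N=\{0,1,\dots\}$. A preference is a binary relation $\succsim$ on the space $l_\infty$ of bounded real sequences, which carries the sup norm and the coordinatewise order. Its strict and symmetric parts are $\succ$ and $\sim$. A real number also denotes the corresponding constant sequence, and a \textit{constant equivalent} of $x$ is a number $I(x)$ with $x\sim I(x)$. For $\kappa\in\mathbb R$ and $E\subseteq\mathbb N$, the stream $\kappa Ex$ equals $\kappa$ on $E$ and $x$ elsewhere.

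We write $Ld=(0,d_0,d_1,\dots)$ for the delay of $d$. The perpetuity $h_n$ equals $0$ before date $n$ and $1$ from date $n$ on. Thus $h_0=1$ and $Lh_n=h_{n+1}$.

\subsection{Representation}

For $\delta\in[0,1)$, put $D_\delta(x)=(1-\delta)\sum_{t\ge0}\delta^tx_t$, where $0^0=1$. This expression is linear and weakly increasing in $x$, and continuous in $\delta$. It satisfies
\[
D_\delta(h_n)=\delta^n,\qquad D_\delta(Ld)=\delta D_\delta(d).
\]
A function with values in $[0,\infty]$ is \textit{grounded} if its infimum is $0$.

\begin{definition}\label{def:var}
A \textit{variational discounting representation} of $\succsim$ is given by a grounded, lower semicontinuous $c:[0,1]\to[0,\infty]$ with $c(1)=\infty$, for which
\[
I(x)=\min_{\delta\in[0,1)}\{D_\delta(x)+c(\delta)\}
\]
is a constant equivalent that represents $\succsim$.
\end{definition}

\section{Main result}\label{sec:main}

\subsection{Standard axioms}

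The axioms and their numbering are those of \citet{DB2024}. Each is required for all $x,y,z\in l_\infty$ and $\theta,\kappa\in\mathbb R$.

\begin{axiom}[\textbf{Weak order}]\label{ax:order}
$\succsim$ is complete and transitive.
\end{axiom}

\begin{axiom}[\textbf{Monotonicity}]\label{ax:mon}
$x\ge y$ implies $x\succsim y$. Moreover, $1\succ0$.
\end{axiom}

\begin{axiom}[\textbf{Continuity}]\label{ax:cont}
If $x\succsim y\succsim z$, then both $\{\alpha\in[0,1]:\alpha x+(1-\alpha)z\succsim y\}$ and $\{\alpha\in[0,1]:y\succsim\alpha x+(1-\alpha)z\}$ are closed.
\end{axiom}

\begin{axiom}[\textbf{Invariance with respect to a common reference point}]\label{ax:icrp}
If $x\succsim y$, then $x+\theta\succsim y+\theta$.
\end{axiom}

\begin{axiom}[\textbf{Convexity}]\label{ax:conv}
The set $\{x\in l_\infty:x\succsim\theta\}$ is convex.
\end{axiom}

\begin{axiom}[\textbf{Monotone continuity}]\label{ax:mc}
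If $x\succ\theta$ and the sets $E_n\subseteq\mathbb N$ decrease to $\emptyset$, then $\kappa E_nx\succ\theta$ for some $n$.
\end{axiom}

The next fact is standard. Appendix \ref{app:prelim} includes its proof.

\begin{proposition}\label{prop:ce}
Under Axioms \ref{ax:order}--\ref{ax:icrp}, every $x$ has a unique constant equivalent $I(x)$. The function $I$ represents $\succsim$, is weakly increasing, and satisfies $I(\theta)=\theta$ and $I(x+\theta)=I(x)+\theta$.
\end{proposition}

\subsection{Improving sequences and the invariance axiom}

A sequence $d\in l_\infty$ is \textit{improving from $x$} if $x+d\succsim x$.

\begin{idis}
Whenever $d$ is improving from a stream $x$, so is $Ld$.
\end{idis}

The axiom holds at every status quo, in particular at $x+d$. Using it there gives its second half.

\begin{lemma}\label{lem:reflect}
Assume Axioms \ref{ax:order}--\ref{ax:icrp} and IDIS. If $d$ is improving from $x$, then so are $L^kd$ and $d-L^kd$, for every $k\in\mathbb N$.
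\end{lemma}

The stream $d-L^kd$ is the gain from carrying out the project now instead of $k$ periods later.

\subsection{Behavioral characterization}

\begin{theorem}[Dong-Xuan and Bich, 2024, Theorem 1]\label{thm:main}
For a binary relation $\succsim$ on $l_\infty$, Axioms \ref{ax:order}--\ref{ax:mc} and IDIS hold if and only if $\succsim$ has a variational discounting representation.
\end{theorem}

The proof is in Appendix \ref{app:main}, and the idea of the ``only-if'' part is as follows. Fix $x$. It suffices to find a $\delta$ at which every improving sequence from $x$ has non-negative present value. Let $C$ be the closed cone generated by these sequences, and take
\[
\delta=\max\{\theta\in\mathbb R:h_1-\theta\in C\},\qquad u=h_1-\delta.
\]
An eventually constant $d\in C$ equals the constant $D_\delta(d)$ plus a linear combination of delays of $u$. By Lemma \ref{lem:reflect}, $C$ contains both $u+L^ku$ and $u-L^ku$, so these delays can be cancelled whatever their signs. What remains is $D_\delta(d)+Mu\in C$ for some $M>0$. The maximality of $\delta$ now forces $D_\delta(d)\ge0$.

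\begin{remark}
\citet{DB2024} identify $c$ up to a convex envelope. It is in fact unique. For $\delta<1$, take the stream $z=h_2-2\delta h_1+\delta^2$, which they use to prove their Proposition 4. For $\alpha>0$,
\[
I(\alpha z)=\min_{\gamma\in[0,1)}\{\alpha(\gamma-\delta)^2+c(\gamma)\}\le c(\delta).
\]
If $m<c(\delta)$, then $c>m$ within some distance $\eta>0$ of $\delta$, so $I(\alpha z)\ge\min\{m,\alpha\eta^2\}$. Hence $c(\delta)=\lim_{\alpha\to\infty}I(\alpha z)$.
\end{remark}

\section{Generalization}\label{sec:gen}

Given a linear map $T:l_\infty\to l_\infty$, say that $\succsim$ satisfies I$T$IS if $Td$ is improving from $x$ whenever $d$ is, for every $x$. Let $\Delta$ be the set of positive linear functionals $p$ on $l_\infty$ with $p(1)=1$, in the weak$^\star$ topology. For a family $(T_i)_{i\in K}$ of linear maps, the set of common eigenvectors of their adjoints in $\Delta$ is
\[
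F=\{p\in\Delta:\ p\circ T_i=\lambda_i(p)\,p\text{ for all }i\in K\},\qquad\text{where }\lambda_i(p)=p(T_i1).
\]

\begin{theorem}\label{thm:family}
If $\succsim$ satisfies Axioms \ref{ax:order}--\ref{ax:conv} and I$T_i$IS for all $i\in K$, then there is a grounded, lower semicontinuous $c:F\to[0,\infty]$ such that its constant equivalent is
\[
I(x)=\min_{p\in F}\{p(x)+c(p)\}.
\]
Conversely, a preference with such a representation satisfies Axioms \ref{ax:order}--\ref{ax:conv}. It satisfies I$T_i$IS if $0\le\lambda_i(p)\le1$ whenever $c(p)<\infty$.
\end{theorem}

For a single continuous positive map, this gives Theorem 2 of \citet{DB2024}. For a family, it is the variational version of their Theorem 3. The maps need not commute, and they need not be positive or continuous. The proof, in Appendix \ref{app:family}, uses the two halves of the axiom to show that \textit{every} extreme supergradient of $I$ is an eigenvector. The same supergradient therefore serves for all the maps.

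\section{Conclusion}

An axiom that lets every improvement be postponed also lets its cancellation be postponed. For the delay, this identifies a worst-case discount factor as the marginal price of a perpetuity and makes the characterization of variational discounting elementary. For other transformations, it removes the fixed-point argument and, with it, the restriction to one operator.

\section*{Appendix}
\appendix

\section{Preliminaries}\label{app:prelim}

\begin{proof}[Proof of Proposition \ref{prop:ce}]
Suppose that $\theta\succsim\theta+\varepsilon$ for some $\varepsilon>0$. Axiom \ref{ax:icrp} gives $0\succsim\varepsilon\succsim2\varepsilon\succsim\cdots$, whence $0\succsim1$, contrary to Axiom \ref{ax:mon}. So larger constants are strictly preferred.

Let $b=\|x\|$, so that $b\succsim x\succsim-b$. The sets $\{\theta\in[-b,b]:\theta\succsim x\}$ and $\{\theta\in[-b,b]:x\succsim\theta\}$ are non-empty and cover the interval, and they are closed by Axiom \ref{ax:cont}. Hence they share a point $I(x)$. Since constants are strictly ordered, $I(x)$ is unique and $I$ represents $\succsim$. The remaining properties follow from Axioms \ref{ax:mon} and \ref{ax:icrp}.
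\end{proof}

We use Axiom \ref{ax:mc} only through the following consequence:
\begin{equation}\label{eq:tail}
\text{for all $x\in l_\infty$ and $M>0$, there is $n$ such that $1-Mh_n$ is improving from $x$.}
\end{equation}
To see this, apply the axiom to $x+1\succ I(x)$ with $E_n=\{n,n+1,\dots\}$ and $\kappa=\inf_tx_t+1-M$, and note that $\kappa E_n(x+1)\le x+1-Mh_n$.

\section{Proofs for Section \ref{sec:main}}

\subsection{Proof of Lemma \ref{lem:reflect}}

Iterating IDIS shows that $L^k$ preserves the improving sequences from any stream. Let $a=I(x+d)-I(x)\ge0$. Since $x+a\sim x+d$, the sequence $a-d$ is improving from $x+d$. Hence so is $L^k(a-d)=ah_k-L^kd$, and so is the larger sequence $a-L^kd$. This means that
\[
I(x+d-L^kd)+a\ge I(x+d)=I(x)+a.
\]
Thus $d-L^kd$ is improving from $x$. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

\begin{lemma}\label{lem:support}
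Assume Axioms \ref{ax:order}--\ref{ax:mc} and IDIS. For each $x\in l_\infty$, there is $\delta\in[0,1)$ such that $D_\delta(d)\ge0$ for every $d$ that is improving from $x$.
\end{lemma}

\begin{proof}
\textit{Step 1: the cone.} Let $C$ be the norm closure of
\[
\{\lambda d:\ \lambda>0,\ d\text{ is improving from }x\}.
\]
The improving sequences form a convex set by Axiom \ref{ax:conv}, and they include all non-negative sequences. So $C$ is closed under sums and non-negative multiples, and it contains all non-negative sequences. By Lemma \ref{lem:reflect} and the continuity of $L$,
\begin{equation}\label{eq:cone}
d\in C\quad\Longrightarrow\quad L^kd\in C\ \text{ and }\ d\pm L^kd\in C.
\end{equation}
Moreover, $-1\notin C$. Indeed, if $\|\lambda d+1\|\le\frac12$ with $\lambda>0$, then $d\le-\frac1{2\lambda}$, so $I(x+d)<I(x)$.

\medskip
\textit{Step 2: the discount factor.} The set $\Theta=\{\theta\in\mathbb R:h_1-\theta\in C\}$ is closed, contains $0$, and contains every number below any of its elements. By (\ref{eq:tail}), $1-2h_n\in C$ for some $n$. If $1$ belonged to $\Theta$, then (\ref{eq:cone}) would give
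\[
-1=(1-2h_n)+2\sum_{k<n}L^k(h_1-1)\in C,
\]
because the sum telescopes to $h_n-1$. Therefore $\Theta$ has a largest element $\delta$, and $\delta\in[0,1)$. Put $u=h_1-\delta\in C$.

\medskip
\textit{Step 3: eventually constant sequences.} Let $d\in C$ be eventually constant, that is, a linear combination of $h_0,\dots,h_n$ for some $n$. Using $h_{k+1}=\delta h_k+L^ku$ repeatedly, and $h_0=1$, we can write
\[
d=\theta+\sum_{k<n}a_kL^ku
\]
with real $\theta,a_0,\dots,a_{n-1}$. Since $D_\delta(L^ku)=\delta^kD_\delta(u)=0$, we have $\theta=D_\delta(d)$. By (\ref{eq:cone}), each $|a_k|u-a_kL^ku$ lies in $C$. With $M=1+\sum_{k<n}|a_k|$, we get
\[
\theta+Mu=d+u+\sum_{k<n}\big(|a_k|u-a_kL^ku\big)\in C.
\]
Dividing by $M$ shows that $\delta-\theta/M\in\Theta$. As $\delta$ is the largest element of $\Theta$, we conclude that $D_\delta(d)=\theta\ge0$.

\medskip
\textit{Step 4: all sequences.} Given $d\in C$, replace its entries from date $n$ on by $\|d\|$, and call the result $d'$. Then $d\le d'\le d+2\|d\|h_n$. The first inequality gives $d'\in C$, so Step 3 yields
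\[
0\le D_\delta(d')\le D_\delta(d)+2\|d\|\delta^n.
\]
Letting $n\to\infty$ gives $D_\delta(d)\ge0$.
\end{proof}

\begin{partone}
Define $c(1)=\infty$ and
\[
c(\delta)=\sup_{y\in l_\infty}\{I(y)-D_\delta(y)\}\qquad\text{for }\delta\in[0,1).
\]
Then $I(x)\le D_\delta(x)+c(\delta)$ for all $x$ and all $\delta<1$. Fix $x$ and take $\delta$ from Lemma \ref{lem:support}. For any $y$, we have $y-I(y)+I(x)\sim x$, so $y-I(y)+I(x)-x$ is improving from $x$. The lemma gives
\[
I(y)-D_\delta(y)\le I(x)-D_\delta(x).
\]
Hence $I(x)=D_\delta(x)+c(\delta)$. This proves (\ref{eq:var}), with the minimum attained. Taking $x=0$ shows that $\min c=0$, so $c$ is non-negative and grounded.

On $[0,1)$, the function $c$ is a supremum of continuous functions and is therefore lower semicontinuous. For each $M>0$, (\ref{eq:tail}) at $x=0$ gives an $n$ with $I(1-Mh_n)\ge0$. Thus $c(\delta)\ge M\delta^n-1$ for all $\delta<1$, and $\liminf_{\delta\uparrow1}c(\delta)\ge M-1$. Since $M$ is arbitrary, $c$ is also lower semicontinuous at $1$.
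\end{partone}

\begin{parttwo}
Let $I$ and $c$ be as in Definition \ref{def:var}. Then $I$ is weakly increasing and concave, with $I(\theta)=\theta$ and $I(x+\theta)=I(x)+\theta$. In particular, $|I(x)-I(y)|\le\|x-y\|$. Axioms \ref{ax:order}--\ref{ax:conv} follow.

If $I(x+d)\ge I(x)$ and $c(\delta)<\infty$, then
\begin{equation}\label{eq:conv}
D_\delta(x+Ld)+c(\delta)=(1-\delta)\big[D_\delta(x)+c(\delta)\big]+\delta\big[D_\delta(x+d)+c(\delta)\big]\ge I(x).
\end{equation}
Minimizing over $\delta$ gives IDIS.

Finally, let $x$, $\theta$, $\kappa$ and $(E_n)$ be as in Axiom \ref{ax:mc}, and put $B=|\kappa|+\|x\|$. Since $c$ is lower semicontinuous and $c(1)=\infty$, there is $r\in(0,1)$ with $c\ge I(x)+B$ on $(r,1]$. Choose $m$ with $Br^m<I(x)-\theta$, and then $n$ with $E_n\subseteq\{m,m+1,\dots\}$. The stream $y=\kappa E_nx$ satisfies $y\ge-B$ and $y\ge x-Bh_m$. Using the first bound for $\delta>r$ and the second for $\delta\le r$, we obtain
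\[
D_\delta(y)+c(\delta)\ge I(x)-Br^m\qquad\text{for all }\delta\in[0,1).
\]
Hence $I(y)\ge I(x)-Br^m>\theta$, which proves Axiom \ref{ax:mc}. \qed
\end{parttwo}

\section{Proofs for Section \ref{sec:gen}}\label{app:family}

Only this appendix uses functional analysis. We need three textbook facts \citep[Chapters 5--7]{AB2006}.
\begin{itemize}
\item Hahn--Banach: a real-valued concave function $g$ on a vector space with $g(0)=0$ lies below some linear functional.
\item Alaoglu: the unit ball of the dual of $l_\infty$ is weak$^\star$ compact, and hence so is $\Delta$.
\item Krein--Milman: a non-empty weak$^\star$ compact convex set has an extreme point.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:family}]
Applying Axiom \ref{ax:conv} to $x-I(x)\succsim0$ and $y-I(y)\succsim0$ shows that $I$ is concave. Fix $x$, put $g(d)=I(x+d)-I(x)$, and let $P$ be the set of linear functionals $p$ with $p\ge g$. Here and below, inequalities between functions hold on all of $l_\infty$. The set $P$ is non-empty. It lies in $\Delta$, because $g(\pm1)=\pm1$ and $g(d)\ge0$ for $d\ge0$. Being closed and convex, it has an extreme point $p$.

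We claim that $p\in F$. Fix $T=T_i$, and put $q=p\circ T$ and $\lambda=q(1)$. For any $d$, the sequence $e=d-g(d)$ satisfies $x+e\sim x$. Apply I$T$IS to $e$ at $x$, and to $-e$ at $x+e$. This gives $g(Te)\ge0$ and $g(e-Te)\ge0$, hence $p(Te)\ge0$ and $p(e-Te)\ge0$. As $d$ is arbitrary, these inequalities read
\[
q\ge\lambda g,\qquad p-q\ge(1-\lambda)g.
\]
If $0<\lambda<1$, then $q/\lambda$ and $(p-q)/(1-\lambda)$ lie in $P$, and $p$ is their average with weights $\lambda$ and $1-\lambda$. Since $p$ is extreme, $q=\lambda p$. If $\lambda\le0$, the first inequality and $g\le p$ give $q\ge\lambda p$. If $\lambda\ge1$, the second gives $q\le\lambda p$ in the same way. A linear functional of constant sign is zero, so $q=\lambda p$ in these cases too. The claim follows.

For $p'\in F$, let $c(p')=\sup_y\{I(y)-p'(y)\}$. This function is lower semicontinuous, and $I(x)\le p'(x)+c(p')$. Equality holds at $p'=p$, because $p\ge g$. This proves the representation, and $x=0$ shows that $c$ is non-negative and grounded.

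For the converse, Axioms \ref{ax:order}--\ref{ax:conv} follow as in the ``if'' part of Theorem \ref{thm:main}. The axiom I$T_i$IS follows from (\ref{eq:conv}), with $p$, $T_i$ and $c(p)$ in place of $D_\delta$, $L$ and $c(\delta)$, and with weight $\lambda_i(p)$ in place of $\delta$.
\end{proof}

\end{document}
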